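# Which finite simple groups need four involutions?

Claude

*Autonomous unpublished manuscript*

## 1. Results

The *involution width* iw(G) is the least k such that every element of G is a product of at most k involutions. The best previous results that I know for non-abelian finite simple groups are these.

- Malcolm [M] proved that iw(G) ≤ 4 always. He obtained iw(G) ≤ 3 for the alternating and sporadic groups, $PSL_2(q)$, $G_2(4)$ and ${}^2F_4(2)'$.
- The groups of width 2, the *strongly real* groups, are classified [VG]. They include ${}^3D_4(q)$ and the symplectic groups in characteristic 2.
- Knüppel and Thomsen proved iw(G) ≤ 3 for orthogonal groups of dimension at least 7 in odd characteristic ([KT, 8.5]; see [M, §3.3]).
- Knüppel and Nielsen [KN] determined the width of $SL_n(q)$, and hence of $PSL_n(q)$ when gcd(n, q−1) = 1. In particular $SL_4(q)$ has width 3.
- Orevkov [O] determined all class products in dimension three.

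We determine the exact width of every finite simple group outside two families of unitary groups with q ≤ 3.

**Theorem.** *Let G be a non-abelian finite simple group other than $PSU_{3k}(2)$ (k ≥ 2) and $PSU_{2k}(3)$ (k ≥ 3). Then iw(G) = 4 if and only if G is one of:*

1. *$PSL_n(q)$ with n ≥ 5, where q−1 ∤ 4n if n is odd and q−1 ∤ 2n if n is even;*
2. *$PSU_n(q)$ with n ≥ 5, where nq is odd or q+1 ∤ 2n;*
3. *$PSU_3(q)$ with 3 ∤ q+1.*

*Otherwise iw(G) = 2 if G is strongly real, and iw(G) = 3 if it is not.*

In particular, **three involutions suffice in every finite simple group that is not linear or unitary**. This lowers Malcolm's bound to the optimal value for all the remaining symplectic, orthogonal and exceptional groups. The arithmetic criteria for projective linear groups with gcd(n, q−1) > 1, and for unitary groups with n ≥ 5, are also new. Dimension three is included only for completeness. For the two excluded families I do not decide between 3 and 4.

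The method is to move g into a large Bruhat cell and multiply by an involution, so that the product lies in a parabolic subgroup with a controlled Levi part. It is inspired by the prescribed Gauss decompositions of Sourour [So] and Ellers–Gordeev [EG].

**Conventions.** "Involution" includes the identity. We write $GL^+=GL$ and $GL^-=GU$, and $\bar a=a^q$. The scalar group Z of $GL_n^\varepsilon(q)$ is cyclic of order q−ε, and $Z^n$ is its group of nth powers. Similarity is written ∼, and a matrix x is *real* if $x\sim x^{-1}$. Direct sums in spaces with a form are orthogonal.

We often use a *sign change*. Suppose two or three involutions have product of determinant 1 and preserve a decomposition with an odd-dimensional summand. Negating two of them on that summand, if necessary, makes all their determinants 1.

## 2. Matrix lemmas

**Lemma 1.** *Let x be real.*

*(a) If $x\in GL_n(q)$, it is a product of two involutions.*

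*(b) If $x\in GU_n(q)$ and its Jordan blocks for ±1 have size 1, it is a product of two unitary involutions. Conversely, for q odd, each of $J_2(\pm1)$ has even multiplicity in such a product.*

*(c) If x lies in $SL_n(q)$, $SU_n(q)$ or $Sp_n(q)$ and has no eigenvalue ±1, it is a product of two elements of that group with square −1.*

*Proof.* Part (a) is [D], and (b) is in [GSV].

In (c), Jordan form determines the class in GL, GU or Sp [W]. So it suffices to treat multiplication by X on $R=\mathbb F_q[X]/(f)$, where f is self-reciprocal and f(±1) ≠ 0. Let \* be the automorphism $X\mapsto X^{-1}$. Then R is étale quadratic over $R_0=\mathbb F_q[X+X^{-1}]$, so $cc^*=-1$ for some c.

Choose a functional φ on $R_0$ whose kernel contains no nonzero ideal. Both x and $j:a\mapsto ca^*$ preserve the symplectic form $\varphi((ab^*-a^*b)/(X-X^{-1}))$. Also $j^2=-1$ and j inverts x. Finally, $Sp_n(q)$ embeds in $SL_n^\pm(q)$. ∎

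**Lemma 2.** *Let $A,B\in GL_n^\varepsilon(q)$ be cyclic, with det B = −det A. If ε = −, assume their characteristic polynomials are coprime. Then ρA ∼ B for an involution $\rho\in GL_n^\varepsilon(q)$ of determinant −1.*

*Proof.* For companion matrices, $BA^{-1}$ fixes a hyperplane pointwise and has determinant −1, so it is an involution. This proves the linear case.

By Levelt's theorem [BH, 3.5], pairs with given coprime characteristic polynomials and rank(A−B) = 1 form one conjugacy orbit. This holds in every characteristic: a nonzero vector in $\bigcap_{j=0}^{n-2}A^{-j}\ker(A-B)$ generates a common companion basis. Over $\overline{\mathbb F}_q$ the orbit is stable under the unitary Frobenius map, so Lang's theorem gives a unitary pair. ∎

We record two consequences.

**(2.1)** If a ≠ a′ and b ≠ b′ lie in Z and bb′ = −aa′, then ρ·diag(a,a′) ∼ diag(b,b′) for such a ρ. If the pairs share an entry, take ρ diagonal.

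**(2.2)** If a ∈ Z and $a^3\ne1$, then $h(a)=\mathrm{diag}(a,a,a^{-2})$ is a product of three involutions in $SL_3^\varepsilon(q)$. For a = −1 this is clear. Otherwise (2.1) gives an involution t with $t\,h(a)\sim\mathrm{diag}(-a,-a^{-1},1)$. Apply Lemma 1 and a sign change.

We also need a fact about conics.

**(2.3)** If Q defines a smooth conic over $\mathbb F_q$ and φ is a nonzero linear form, then Q = d, φ = s is solvable whenever s ≠ 0.

Indeed, suppose all rational zeros of $Q-ds^{-2}\varphi^2$ lay on φ = 0. There would be at most two projective zeros, so this conic would be a pair of conjugate lines meeting on φ = 0. Their intersection would be singular on Q. Hence there is a zero with φ ≠ 0, which we rescale.

Apply (2.3) to the determinant on symmetric 2×2 matrices:

**(2.4)** If $B\in GL_2(q)$ is not alternating, a symmetric S can be chosen so that $S^{-1}B$ has any prescribed nonzero trace and determinant. Equivalently, this holds for the product of a given nonscalar matrix with a suitable matrix of trace zero.

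**Lemma 3.** *Let $B_1,B_2$ be invertible 2×2 matrices with equal determinants. In the linear case they and Y are over $\mathbb F_q$. In the Hermitian case $B_2=\bar B_1$ and Y must be Hermitian. Put $D=B_1-B_2^T$, $x_1=Y^{-1}B_1$ and $x_2=Y^{-T}B_2$.*

*(a) Except in the linear case with rank D = 1, some Y gives $x_1,x_2$ the same characteristic polynomial, irreducible over $\mathbb F_q$. Any such polynomial with nonzero trace can be obtained, unless q is odd and $B_2^T=-B_1$.*

*(b) In the excepted case, if q ≥ 3, we can arrange $x_1\sim x_2\sim J_2(a)$ with a ≠ 0, 1.*

*Proof.* The polynomials agree exactly when $\mathrm{tr}(Y^{-1}D)=0$.

If D = 0, we can obtain any matrix of $GL_2(q)$ up to similarity. In the Hermitian case this is because every such matrix is a product of two symmetric matrices, and all nondegenerate Hermitian forms are equivalent.

If D is invertible, the determinant defines a smooth conic on the hyperplane of permitted matrices $Y^{-1}$. The functional $\mathrm{tr}(Y^{-1}B_1)$ is nonzero there unless q is odd and $B_2^T=-B_1$. If it is nonzero, use (2.3). If it vanishes, choose the determinant δ so that $X^2+\delta$ is irreducible.

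If rank D = 1, choose bases in which only $D_{22}$ is nonzero. Equality of determinants gives $(B_1)_{11}=0$. For $Y_{11}=0$, both matrices have eigenvalues $(B_1)_{12}/Y_{12}$ and $(B_1)_{21}/Y_{21}$. This proves (a). For (b), make both equal to a, and avoid the two values of $Y_{22}$ that make $x_1$ or $x_2$ scalar. ∎

Fix a primitive prime divisor ℓ of $q^3-1$. Then ℓ ≥ 7. An element of $GL_3(q)$ of order divisible by ℓ is irreducible. Its ℓ-part has determinant 1 and is not real.

**Lemma 4.** *Let $B\in GL_3(q)$ and $\delta\in\mathbb F_q^*$. For some symmetric S, the matrix $S^{-1}B$ has determinant δ and order divisible by ℓ. For q = 2 it can instead be given order 4. Replacing S by $BS^{-1}B^T$ inverts its similarity class.*

*Proof.* The last assertion is a direct calculation.

For q = 2, extend $GL_3(2)$ by inverse transpose to get $PGL_2(7)$. Then B represents an outer element, and symmetric matrices represent outer involutions. By (2.4) over $\mathbb F_7$, multiplication by an involution can give an element of order 4, or a unipotent element. These lie in $PSL_2(7)$, so the involution is outer. The unipotent element is nontrivial unless the given element is an outer involution, which lies in a dihedral group of order 14.

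Let q ≥ 3. Of the $q^2+q+1$ elements of $\mathbb F_{q^3}$ with norm δ, at least 6/7 have order divisible by ℓ, and at most (q+1)gcd(3, q−1) have trace zero. So one has order divisible by ℓ and nonzero trace. Let P be its minimal polynomial, scaled to have constant term −det B. We solve det(XS−B) = P.

The form $Q(v)=v^TBv$ has a nonzero zero v. Taking v as first basis vector, write
$$B=\begin{pmatrix}0&b^T\\ b'&B'\end{pmatrix},\qquad S=\begin{pmatrix}0&s^T\\ s&S'\end{pmatrix}.$$
Here b, b′ ≠ 0. With R = adj S′, an arbitrary symmetric matrix,
$$\det(XS-B)=-(Xs-b)^T(XR-\operatorname{adj}B')(Xs-b').$$

If b+b′ ≠ 0, choose s proportional to none of b, b′, b+b′. Then R(s,s), R(s,b+b′) and R(b,b′) can be prescribed independently, and we obtain P.

Otherwise we may assume that every zero of Q lies in $\ker(B+B^T)$. The zeros then form a subspace of dimension 1 or 2.

In dimension 1, the coefficient of $X^2$ is the anisotropic form $s^T(\operatorname{adj}B')s$. It takes the required nonzero value at q+1 vectors, hence at one not proportional to b. Now prescribe R(s,s) and R(b,b).

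In dimension 2, up to scaling and congruence, $B=(1)\oplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Take $S=\left(\begin{smallmatrix}s_1&1\\1&s_2\end{smallmatrix}\right)\oplus(s_3)$. Then
$$\det(XS-B)=(s_1X-1)(s_2s_3X^2+1)-s_3X^3,$$
which represents every irreducible cubic with constant term −1. ∎

**Lemma 5.** *Let β be a nondegenerate sesquilinear form over $\mathbb F_{q^2}$ with no value β(v,v) in $\mathbb F_q^*$. Then either β = cσ with σ Hermitian and $c\notin\mathbb F_q$, or β has Gram matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$.*

*Proof.* Write $\beta=\sigma_1+\iota\sigma_2$, with $\sigma_i$ Hermitian and $\iota\notin\mathbb F_q$. Every $\sigma_2$-isotropic vector is $\sigma_1$-isotropic, so $\sigma_2\ne0$. If $\sigma_2$ has rank 1, then β vanishes on a hyperplane. The dimension is then at most 2, and the conclusion follows.

Otherwise take a $\sigma_2$-hyperbolic plane H. Its isotropic lines determine the form up to a scalar. After subtracting a multiple of $\sigma_2$, we may therefore assume $\sigma_1|_H=0$. Let $w\in H^\perp$ and let h ∈ H satisfy $\sigma_2(h,h)=-\sigma_2(w,w)$. Then
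$$\sigma_1(w,w)+\mathrm{Tr}(\zeta\sigma_1(w,h))=0$$
for every ζ of norm 1. So $\sigma_1(w,w)=\sigma_1(w,h)=0$. Such vectors h span H, whence $\sigma_1=0$. ∎

Call an n×n matrix *balanced* if all its eigenspaces have dimension at most n/2. If $g\in GL_n^\varepsilon(q)$ has an α-eigenspace of dimension e > n/2, then α ∈ Z and
$$g=g'\oplus\alpha I_k,\qquad k=2e-n.\tag{2.5}$$
Here g′ is balanced, and its α-eigenspace has exactly half its dimension.

**Lemma 6.** *Over any field, a balanced g has a subspace W of dimension ⌊n/2⌋ with W ∩ gW = 0.*

*Proof.* Take W of maximal dimension s with W ∩ gW = 0, and suppose U = W ⊕ gW has codimension at least 2. For each v ∉ U, maximality gives gv ∈ U+⟨v⟩. Comparing independent vectors modulo U shows that N = g−α maps V into U for some α.

Since rank N > s, there are v, v′, independent modulo U, with 0 ≠ Nv = w ∈ W and Nv′ ∈ W. Write $W=W_0\oplus\langle w\rangle$ and put $W'=W_0\oplus\langle v,w+v'\rangle$. Then W′+NW′ has dimension 2s+2, a contradiction. ∎

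## 3. Rational flags

Let **G** be a simple algebraic group with Frobenius map F for an $\mathbb F_q$-structure. Simple root subgroups are written $x_j(a)$.

**Lemma 7.** *Consider a line bundle on the flag variety, of degree $d_j$ on lines of type j. A section vanishing at every rational point is zero in each of these cases:*

*(a) all $d_j<q$;*

*(b) q = 2, the type is $E_n$ or $F_4$, $d_i=2$ for one F-stable node i (short in $F_4$), and all other $d_j=0$.*

*Proof.* Identify an F-stable maximal unipotent subgroup U with its open orbit. Sections become functions f on U satisfying
$$\deg_a f(ux_j(a))\le d_j.\tag{3.1}$$
Grade functions by root height. Homogeneous components also satisfy (3.1). A function invariant on the right under all simple root subgroups is constant.

Suppose the sections vanishing at rational points form a nonzero space. The p-group $U^F$ fixes a nonzero member f. Thus $f(u)=h(u^{-1}F(u))$, with h(1) = 0. Let φ be the top component of h, of degree D ≥ 1. The top component of f is φ∘F. In case (a), (3.1) makes φ invariant under all simple root subgroups, a contradiction.

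In case (b), φ has degree at most 1 under right translation by $x_i(a)$, and is invariant under the other $x_j(a)$. The component of f of degree 2D−1 is
$$\sum_j u_j\,(\psi_j\circ F),\qquad \psi_j(y)=\frac{d}{da}\varphi(x_j(-a)y)\Big|_{a=0},$$
where the $u_j$ are the simple root coordinates. Translate on the right by $x_j(a)$ and take the coefficient of a. This gives $\psi_j=0$ for j ≠ i. Then (3.1) forces $\psi_i$ to be constant.

If D = 1, then $f=c(u_i^2-u_i)$ with c ≠ 0. This section is nonzero at the rational point at infinity of the line $x_i(a)$, a contradiction.

If D > 1, all $\psi_j$ vanish. The simple root vectors generate a Lie algebra containing all short positive root vectors, where all roots count as short in type E. Their span is Ad(U)-stable, because the characteristic is 2. Hence the derivative of φ along $x_i$ on the right also vanishes. So φ is constant, again a contradiction. ∎

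## 4. Groups of width four

By [M], it suffices to find an element that is not a product of three involutions.

**Divisibility.** We adapt the eigenvalue obstruction of Halmos and Kakutani [HK]. Let n ≥ 5, let α generate Z, and put $g=\alpha I_{n-1}\oplus(\alpha^{1-n})$. Suppose its projective image is a product of three involutions. Over $\overline{\mathbb F}_q$ we get $\lambda g=s_1s_2s_3$, with $s_i^2=1$ and $\lambda^n=\pm1$.

Let E be the α-eigenspace. On $E\cap s_1E$, of dimension at least n−2 > n/2, the real matrix $s_1\lambda g$ has eigenvalues ±λα. Hence $(\lambda\alpha)^4=1$. It follows that q−ε divides 4n, and divides 2n if n is even.

**Unitary groups with nq odd.** We first show that a transvection $u:w\mapsto w+c(v,w)v$ is not a product of three unitary involutions. Let t be an involution.

If (v,tv) ≠ 0, then tu has determinant −1 and nonzero trace on the nondegenerate plane ⟨v,tv⟩. It is an involution on the complement, so it is not real.

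If (v,tv) = 0, write $v=v_++v_-$ in the eigenspaces of t. Then $(tu)^2-1$ has square zero and image $\langle v_+,v_-\rangle$, and $tuv_\pm=\pm v_\pm$. So one of $J_2(\pm1)$ occurs exactly once in tu. Lemma 1(b) proves the claim.

Projective involutions lift to involutions, since the centre of $SU_n(q)$ has odd order. If zu is a product of three involutions, with z central and n ≥ 5, the eigenvalue argument gives $z^4=1$, so z = 1. If n = 3 and 3 ∤ q+1, the centre is already trivial.

**The case n = 3, q even, 3 ∤ q+1.** Let u be regular unipotent, and let t be a transvection with centre v. If tu is real, its trace lies in $\mathbb F_q$, so $(v,(u+u^{-1})v)=0$. As $u+u^{-1}=(u-1)^2$, the isotropic vector v spans the fixed line of u. Thus tu, like u, has order 4. Neither is a product of two involutions, because the involutions in a Sylow 2-subgroup commute.

So every group listed in the Theorem has width 4. The rest of the paper proves the bound 3 for the other groups.

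## 5. Linear groups and dimension three

### 5.1 Dimension three

Let $g\in SL_3^\varepsilon(q)$ be nonscalar, with 3 | q+1 and q ≥ 5 if ε = −. Sign changes take care of determinants. By (2.2), we may assume g is cyclic or a scalar multiple of a transvection. The linear case follows from Lemmas 1 and 2.

In the unitary case, let ω ∈ Z have order 3. Scale a transvection to $J_2(\omega)\oplus(\omega)$. By Lemma 2, an involution turns this into $\mathrm{diag}(1,-\omega^2,-\omega)$, which is real.

Let g be cyclic but not real semisimple. It has no eigenvalue in $\mathbb F_q\setminus\{\pm1\}$. After scaling by a power of ω, it has no eigenvalue −1 either. Apply Lemma 2 with target $\mathrm{diag}(-1,a,a^{-1})$, where $a\in\mathbb F_q\setminus\{0,\pm1\}$.

### 5.2 A factorization

Dimension 4 is covered by [KN]. Now let n ≥ 5 and $g\in SL_n(q)$, with q−1 dividing 4n for n odd and 2n for n even.

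For q = 2, each cyclic summand is an involution times a unipotent matrix, by Lemma 2. So the width is 3 for every n. (The summary of [KN] in [M] omits n ≡ 2 mod 4 here.) Assume q ≥ 3.

We use two theorems about a nonscalar $B\in GL_r(q)$.

- **Sourour [So].** We can write $B=x_1x_2$ with arbitrary prescribed eigenvalues in $\mathbb F_q^*$, subject to the determinant condition.
- **Lev [L].** If r ≥ 3 and q ≥ 4, we can prescribe any two cyclic triangularizable similarity classes for $x_1,x_2$, subject to the same condition.

Let h be balanced of dimension 2r, and let η = ±1. By Lemma 6 we may write
$$h=\begin{pmatrix}0&B\\ I&C\end{pmatrix},\quad t=\begin{pmatrix}0&Y\\ \eta Y^{-1}&0\end{pmatrix},\quad th=\begin{pmatrix}Y&YC\\0&\eta Y^{-1}B\end{pmatrix}.$$
Here $t^2=\eta$ and $\det t=(-\eta)^r$. Any factorization $\eta B=x_1x_2$ can be used for the diagonal blocks.

**Lemma 8.** *Put μ = det B = ±det h. Unless B is a scalar of odd order and μ ≠ 1, there is an involution t such that th is real if μ = ±1, and is the direct sum of (μ) and a real matrix otherwise.*

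*Proof.* If B is nonscalar, use Sourour's theorem with one eigenvalue μ and all others 1. If B = I, take $x_1=x_2=I$.

If B = βI with β of even order, take $x_1,x_2$ diagonal. Their jth entries are $\beta^{1-j}$ and $\beta^j$, with the even exponent assigned to $x_1$. Their spectra are disjoint, so th is diagonalizable with eigenvalues $\beta^{1-r},\dots,\beta^r$. Such chains also appear in [dSP].

Finally, if β ≠ 1 has odd order and $\beta^r=1$, then q ≥ 4. Take $x_1$ cyclic with polynomial $X^r-a$, where a ≠ 0, ±1. Then $x_2$ is cyclic with the coprime polynomial $X^r-a^{-1}$. ∎

### 5.3 The case −1 ∈ Zⁿ

Every involution of $GL_n(q)$ now maps into $PSL_n(q)$. It suffices to write a scalar multiple of g as an involution times a real matrix.

Let n be even. If g is balanced, use Lemma 8. Otherwise scale (2.5) so that α = 1. Then det g′ = ±1, and Lemma 8 applies to g′.

Let n be odd, and suppose g has a one-dimensional summand. Then $g=g'\oplus\alpha I_k$, with k odd and g′ balanced: use (2.5), or take k = 1 if g is balanced. Scalars of odd order lie in $SL_n(q)$, so we may assume $\alpha^4=1$. Lemma 8 applies to g′, with $\mu=\pm\alpha^{-1}$. A choice of signs on $\alpha I_k$ makes the whole product real.

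If n is odd and there is no such summand, write g = g′ ⊕ c with c cyclic of odd dimension. Then g′ is balanced. If its matrix B is a scalar of odd order, scale g by a scalar of odd order so that B = I. Apply Lemma 8 to g′. By Lemma 2, an involution turns c into a matrix with eigenvalues $\pm\mu^{-1},1,\dots,1$. Negating this involution if necessary makes the whole product real.

### 5.4 The case −1 ∉ Zⁿ

Now q is odd, n = 2r and q−1 divides n. If g is unbalanced, scale to α = 1 in (2.5), apply Lemma 8 to g′, and make a sign change on a fixed line.

Suppose g is balanced and q ≥ 5. Take η = −1, so det t = det(−B) = 1, and fix a ≠ 0, ±1. If B is nonscalar, Lev's theorem gives $x_1\sim J_r(a)$ and $x_2\sim J_r(a^{-1})$. If B is scalar, use cyclic blocks with polynomials $X^r-a^{\pm1}$. Lemma 1(c) applies to tg.

It remains to treat q = 3. Each indecomposable summand has determinant ±1, so is a product of three involutions by Lemmas 1 and 2. If one has odd dimension, make a sign change. Assume all have even dimension.

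It suffices to find an involution t of determinant 1 such that tg is real and either has no eigenvalue ±1 or has a Jordan block of odd size at ±1. Use Lemma 2 to send a summand of dimension d to the polynomial
$$(X^2+1)^{d/2}\ \text{ if its determinant is }-1,\qquad (X-1)(X+1)^{d-1}\ \text{ if it is }1.$$
This works if the number of summands is even. Otherwise some summand h has determinant 1. Write its characteristic polynomial as $f^e$, with f irreducible, and change its treatment as follows.

- **deg f even.** Regard h as cyclic over $\mathbb F_9$. Its determinant lies in ⟨i⟩, where $i^2=-1$. Lemma 2 gives eigenvalues ±i and at most one eigenvalue 1. The involution used has determinant 1 over $\mathbb F_3$.
- **deg f odd and d ≥ 4.** Then h is block triangular with two cyclic blocks $f^{e/2}$. Apply Lemma 2 to both, obtaining an irreducible polynomial that is not self-reciprocal and its reciprocal. For determinant −1 use a primitive element of $\mathbb F_{3^{d/2}}$. Determinant 1 is needed only when d ≥ 6, and then its square works.
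- **$h\sim\pm J_2(1)$.** If another summand has determinant 1, leave h unchanged. Otherwise combine h with a summand of determinant −1 and treat their sum as one cyclic summand.

In each case det t becomes 1. This completes the linear groups.

## 6. Unitary and symplectic groups

Let g preserve a nondegenerate alternating form, or a Hermitian form conjugate-linear in the first variable. Call a totally isotropic subspace W *admissible* if β(v,w) = (gv,w) is nondegenerate on W. Let B be its Gram matrix. The space H = W ⊕ gW is nondegenerate. Let $g_1$ be the restriction of g to $H^\perp$ followed by orthogonal projection to $H^\perp$.

For A ∈ GL(W) and η = ±1, define t on H by
$$t(gw)=Aw,\qquad t(Aw)=\eta gw.$$
Then $t^2=\eta$ and $\det t=(-\eta)^{\dim W}$.

In the symplectic case with η = −1, t is an isometry exactly when S = BA is symmetric. In the unitary case, the condition is that S be η-Hermitian. When η ≠ 1 there, we multiply β by a nonzero scalar of trace zero, so the condition is always that S be Hermitian.

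Extend t by an isometry t′ of $H^\perp$ with square η. Then x = tg stabilizes $W\subseteq W^\perp$, and its three diagonal blocks are
$$A=B^{-1}S,\qquad t'g_1,\qquad \text{the dual of }A.\tag{6.1}$$
In particular $g_1$ is an isometry. Adding an admissible subspace for $g_1$ to W gives one for g, with block triangular Gram matrix.

### 6.1 Unitary groups with q ≥ 4

For q ≥ 3, a balanced g has an admissible subspace of dimension r = ⌊n/2⌋. Indeed, $\det(gV_r\to V/V_{n-r})$ is a section on the variety of flags $(V_j)$, with all degrees at most 2. It is nonzero by Lemma 6, so Lemma 7(a) applies.

Assume q ≥ 4 and fix $a\in\mathbb F_q\setminus\{0,\pm1\}$. Repeated use of Lemma 5 makes B block triangular. It has 1×1 blocks in $\mathbb F_q^*$, followed by at most one block of a kind described in that lemma.

Choose S block diagonal. The 1×1 blocks can contribute the eigenvalue a to A. So can a last block $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, using an antidiagonal block of S. A last block cσ of size d can contribute $c^{-1}$ times any matrix of $GL_d(q)$, up to similarity, as in Lemma 3. If $c^d\in\mathbb F_q$, choose this contribution cyclic with polynomial $X^d-a$.

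With these choices, the primary components of x coming from A and its dual together form a real matrix without eigenvalues ±1, provided $t'g_1$ shares no eigenvalue with them. At $a^{\pm1}$ this is automatic, since a unitary matrix has the same Jordan blocks at λ and $\bar\lambda^{-1}$. Every other eigenvalue occurs in just one of the cyclic blocks $X^d-a^{\pm1}$.

**Balanced g ∈ SUₙ(q), n even.** Take η = −1. For any S we have $1=\det x=\det A/\overline{\det A}$, which forces $c^d\in\mathbb F_q$. By Lemma 1(c), g is a product of three elements of $SU_n(q)$ with square −1.

For the remaining cases assume nq is even and q+1 divides 2n.

**Balanced g, n odd.** Here q is even and $Z\le SU_n(q)$. Scale g so that the scalar $g_1$ is 1, and take t′ = 1. Again $c^d\in\mathbb F_q$, and Lemma 1(b) applies to x.

**Unbalanced g with αⁿ = 1 in (2.5).** Scale to α = 1 and apply the first case to g′. If q is odd, then k is even, and $I_k$ is also a product of three elements of square −1, using $Q_8\le SU_2(q)$.

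**Unbalanced g with αⁿ = −1 ≠ 1.** Now n is even, Z contains an element i of order 4, and every unitary involution maps into $PSU_n(q)$. Scale to α = i, so det g′ = ±1. Equally many signs + and − make $iI_k$ real.

Apply the construction to g′ with η = 1. Lemma 1(b) finishes the proof unless there is a last block cσ with $c^d\notin\mathbb F_q$. In that case stop before this block. The resulting $g_1$ acts on a space $W_1\oplus g_1W_1$ of dimension 2d. Its i-eigenspace E has dimension at least d, since each earlier step imposes one linear condition on the original eigenspace.

Put $\gamma=\bar c/c\ne1$. The equation β = cσ says that $g_1-\gamma g_1^{-1}$ preserves $W_1$. This operator commutes with $g_1$, and equals i(1+γ) on E, which complements $W_1$. It is therefore that scalar on $g_1W_1$, and hence everywhere. Consequently
$$g_1\sim iI_d\oplus i\gamma I_d.$$
Determinants give $\gamma^d=\pm1$, so $\gamma^d=-1$ and γ has even order. By (2.1), we can turn the jth pair (i, iγ) into the distinct pair $(\gamma^{1-j},\gamma^j)$. Then $t'g_1$ is real and semisimple, with eigenvalues in Z. Since a ∉ Z, Lemma 1(b) applies to x.

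### 6.2 Unitary dimension four

For q even, $PSU_4(q)\cong\Omega_6^-(q)$ is covered in §7. Let q be odd. Balanced elements were treated above for q ≥ 5, with no divisibility assumption.

For balanced g and q = 3, take η = −1, so $\det B\in\mathbb F_3$. Replacing g by ig if necessary, assume $\bar B^T\ne-B$. Lemma 3 gives $A^{-1}$ the polynomial $X^2+X-1$. Then x has polynomial $X^4+1$, and Lemma 1(c) applies.

A nonscalar unbalanced element is projectively a transvection or $\mathrm{diag}(b,b,b,b^{-3})$. Transvections lie in $PSp_4(q)$, treated next. By (2.1), an involution of determinant 1 turns the diagonal matrix into $\mathrm{diag}(b,-b,b^{-1},-b^{-1})$. This is inverted by a double transposition.

### 6.3 Symplectic groups, q odd

Let the dimension be at least 4. Successively choose admissible lines for as long as possible, say k of them. Then B is triangular, and $(g_1v,v)=0$ for all v, so $g_1^2=1$. Choose t′ commuting with $g_1$, with square −1.

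By (6.1) and Lemma 1(c), it suffices to choose A without eigenvalues ±1. For q ≥ 5, a diagonal S does this. For q = 3 and k ≠ 1, divide B into diagonal blocks of sizes 2 and 3, and use (2.4) and Lemma 4.

So let q = 3. By Lemma 1(c), we may assume g has an eigenvalue ±1. The quadratic form (gv,v) then has nonzero radical $\ker(g^2-1)$.

If its rank is at least 3, choose the first vector v nonsingular and not symplectically orthogonal to this radical. The image of $\langle v,gv\rangle^\perp$ modulo the radical has codimension at most 1, so is not totally singular. Thus k ≥ 2.

If its rank is 1 or 2, then g is the sum of an involution and one or two non-involutory elements of $SL_2(3)$. Two such summands give k ≥ 2. Every element of $Q_8$, including ±I, is a product of three elements of order 4. So, up to sign, only $u\oplus(\pm I_2)$ remains, with u a transvection.

For $u\oplus(-I_2)$, the graph of an anti-isometry between the two planes is admissible. Its form ((u+1)v,w) is not alternating, so k ≥ 2.

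The element $u\oplus I_2$ lies in the unipotent radical of a Lagrangian stabilizer. Take t of square −1 in its Levi subgroup $GL_2(3)$. The product has polynomial $(X^2+1)^2$, and Lemma 1(c) applies.

## 7. Orthogonal groups in characteristic two

Let $g\in\Omega_{2r}^\pm(q)$, with r ≥ 3 and q even. By Gow [G], g = ab for involutions a, b of the full orthogonal group. We may assume a, b ∉ Ω.

The symmetric form (v,(a−1)w) has odd rank, so is not alternating. Since Q(v+av) = (v,av), the space im(a−1) contains a nonsingular vector. This space is the radical of $V_a=\ker(a-1)$. The same holds for b.

If there are orthogonal nonsingular vectors $v\in V_a$ and $w\in V_b$, their reflections give three involutions in Ω:
$$g=(a\rho_v)(\rho_v\rho_w)(\rho_wb).$$

Suppose there is no such pair. Then both $V_a$ and $V_b$ have totally singular hyperplanes. Each equals its radical, since otherwise it would contain a 3-space on which Q defines a smooth conic. Thus $V_a=V_a^\perp$ and $V_b=V_b^\perp$. The singular hyperplane W of $V_b$ is orthogonal to all nonsingular vectors of $V_a$, which span $V_a$. So $W\subset V_a$.

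Now a and b fix W pointwise and induce distinct reflections on the plane $W^\perp/W$. Hence g = ρρ′ ⊕ u, where ρ, ρ′ are reflections of the plane carrying the eigenvalues other than 1. The element u fixes a Lagrangian of the complement pointwise, so $u^2=1$. For any reflection $\rho_0$ of that complement,
$$g=(\rho\oplus\rho_0)(\rho'\oplus\rho_0)(1\oplus u)$$
is again a product of three involutions in Ω.

## 8. Exceptional groups

By §1 we may omit ${}^3D_4(q)$, $G_2(4)$ and ${}^2F_4(2)'$. Let g be noncentral.

### 8.1 Suzuki and Ree groups

In ${}^2B_2(q)$ and ${}^2G_2(q)$, with q ≥ 8 and q ≥ 27 respectively, Bruhat decomposition conjugates g to nu. Here u ∈ U, and n is an involution inverting the split torus. A generator z of that torus has $C_U(z)=1$. So $g=(nz^{-1})(zu)$, and zu is conjugate to the strongly real element z.

In ${}^2F_4(q)$ with q ≥ 8, the two maximal Levi subgroups are $L=S\times C_{q-1}$, with $S=SL_2(q)$ or ${}^2B_2(q)$. Adjoining a representative of $w_0$ gives $S\times D_{2(q-1)}$. Each nontrivial z ∈ Z(L) has centralizer L [Sh].

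Choose a chamber C for which the Weyl distance w from C to gC is longest. Its length is at least 7. Indeed, if w = s⋯s were shorter, a neighbour of C of the other type t would have displacement twt. If w = s⋯t were shorter, an s-neighbour still at distance w from gC would have displacement ws.

If the length is 8, write $g=(nz^{-1})(zu)$ as before, choosing z with $S=SL_2(q)$. Then zu is conjugate to zv with v an involution of S, so is strongly real.

If the length is 7, then g is conjugate to (l,n)u. Here l ∈ S, n is a reflection in the dihedral factor, and u lies in the unipotent radical of the parabolic. Maximality forces l into every Borel subgroup of S, so l = 1. Now $g=(nz^{-1})(zu)$ with 1 ≠ z ∈ Z(L), and zu is conjugate to z.

### 8.2 Preparations for the other types

Take **G** adjoint of type $G_2,F_4,E_7,E_8$, or simply connected of type $E_6$. Use Bourbaki numbering and an F-stable Borel subgroup **B** = TU. Let τ be the F-fixed involution representing $w_0$ that sends $x_\alpha(a)$ to $x_{w_0\alpha}(-a)$ for simple α.

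For a set K of nodes stable under $-w_0$, write $P_K=L_KQ_K$ for the standard parabolic. Let $\Delta_j(g)$ be the principal minor of weight $\omega_j$ of $\tau^{-1}g$, computed in the simply connected cover. It is invariant under conjugation by U. If $\Delta_j(g)\ne0$ for all j ∉ K, then $g\in P_K\tau P_K$. After conjugation,
$$g=lu,\qquad l\in\tau L_K,\quad u\in Q_K,\tag{8.1}$$
and all this is rational if g is.

Suppose $w_0=-1$ and K has type A. Modulo $Z(L_K)$, write l = τB, where B is a tuple of matrices up to scalars. Conjugation acts on these by congruence, and the $\Delta_j$ for j ∈ K correspond to their leading principal minors.

Any $t\in\tau L_K$ represented by symmetric matrices S is an involution. In odd characteristic it is geometrically conjugate into τT. In characteristic 2, its square is a torus element that it both centralizes and inverts. Since $Z(L_K)$ is connected, rational S lift to rational t. Then
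$$x=tg=x_Lu,\qquad x_L\text{ has image }S^{-1}B,\tag{8.2}$$
and x and $x_L$ have conjugate semisimple parts.

Call an element *tame* if it lies in a Levi subgroup of **G** whose simple factors all have type A. For $E_7$ in odd characteristic, require also that this Levi subgroup have connected centre in the simply connected cover. For a standard Levi subgroup, this means that its nodes do not include all of 2, 5, 7.

**Lemma 9.** *If $w_0=-1$, tame elements of the finite simple group are strongly real.*

*Proof.* Let x be tame. Let $T_0$ be an F-stable maximal torus of $C_{\mathbf G}(x)^\circ$, and put $M=C_{\mathbf G}(T_0)$. Then M is conjugate into the given Levi subgroup, and $Z(M)=T_0$. Maximality of $T_0$ makes the image of x regular unipotent in $M/T_0=\prod PGL_{n_i}$. So $C_M(x)$ is connected.

Let n invert an F-stable maximal torus of M, and let E be the set of elements of nM inverting x. In each factor, the condition reads $u^TS=Su$, with u regular unipotent. Since u is cyclic, this has invertible solutions, and all solutions are symmetric. Thus E is an F-stable coset of $C_M(x)$ consisting of involutions. Lang's theorem gives a point of $E^F$.

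For $E_7$ with q odd, the preimage of $T_0$ in the simply connected cover is connected. So $T_0^F$ covers $\mathbf G^F/G$, and we can move this point into G. ∎

An element lies in the connected centralizer of its semisimple part. So it suffices to check that this centralizer lies in a suitable Levi subgroup.

Let 𝒪 be the geometric class of g, and put
$$\Theta=\{j:\Delta_j\text{ vanishes on }\mathcal O\}.$$
The first assertion below is a version of results in [CLT]. The set Θ is closely related to the opposition diagrams of [PV].

**Lemma 10.** *The Bruhat cell meeting 𝒪 densely is that of $w=w_0w_\Theta$, and w fixes $\Phi_\Theta$ pointwise. If e is the number of positive roots orthogonal to all long roots of $\Phi_\Theta$, then*
$$\dim\mathcal O\le|\Phi^+\setminus\Phi_\Theta^+|+\operatorname{rank}\mathbf G-|\Theta|+e.$$

*Proof.* Let w index the dense cell, and take y = nu ∈ 𝒪, with n representing w and u ∈ U. Comparing tangent spaces gives
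$$(1-\operatorname{Ad}y)\mathfrak g\subseteq\mathfrak b+\operatorname{Ad}(n)\mathfrak b.$$
So y fixes the weight vector $\xi_\beta\in\mathfrak g^*$ for each $\beta\in\Psi=\Phi^+\cap w\Phi^+$. In the equation $u\xi_\beta=n^{-1}\xi_\beta$, the left side is $\xi_\beta$ plus higher terms. Hence wβ = β, and both n and u fix $\xi_\beta$.

If a root of Ψ is a sum of two positive roots, one lies in Ψ, and hence both do. Thus $\Psi=\Phi_K^+$ for some K, and $w=w_0w_K$. The minors nonzero on this cell are those with j ∉ K, so K = Θ.

It follows that n centralizes $L_\Theta'$ and lies in a fixed coset of $Z(L_\Theta)$. Also $u\in Q_\Theta$: otherwise conjugation by $L_\Theta'$ would move its Levi part out of **B**, giving a longer cell.

Apply the first paragraph to the $L_\Theta'$-conjugates of y. It shows that u fixes $\xi_{\pm\beta}$ for $\beta\in\Phi_\Theta$. For β long, the stabilizers of these two lines are opposite parabolics. So u lies in the product of the e positive root subgroups in the statement.

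Every element of $\mathcal O\cap\mathbf Bw\mathbf B$ is $Q_\Theta$-conjugate to such a y. Counting dimensions gives the bound. ∎

There is one further restriction.

**(8.3)** Let j be an isolated node of Θ, joined to i by a single bond, with i and j fixed by $-w_0$. Then i has another neighbour in Θ.

Otherwise use (8.1) with K = Θ ∪ {i}. The component {i,j} gives a nondegenerate bilinear form in dimension 3. This has a nondegenerate line and a nondegenerate plane, so $\Delta_j$ does not vanish on 𝒪.

The function $h\mapsto\Delta_j(h^{-1}gh)$ is a section of weight $\omega_j-w_0\omega_j$. By Lemma 7, for q ≥ 3 we can conjugate g rationally so that all $\Delta_j$ with j ∉ Θ are nonzero. Put b = 4 in type $E_n$ and b = 3 in type $F_4$. For q = 2, we can still arrange $\Delta_b\ne0$ if b ∉ Θ.

### 8.3 The case b ∈ Θ

By Lemma 10, $w_\Theta$ and $w_0$ agree on $\Phi_\Theta$. With (8.3), this gives the second column below. Lemma 10 gives the third. The fourth follows from the dimensions of unipotent classes [LS, Chapter 22] and of subsystem subgroups.

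| Type | Θ contains | dim 𝒪 at most | Possibilities for g, modulo the centre |
|---|---|---|---|
| $F_4$ | $B_2$ | 26 | an involution; unipotent $A_1$, $\tilde A_1$ |
| $E_6$ | $A_3$ | 35 | semisimple with centralizer $D_5T_1$; unipotent $A_1$, $2A_1$ |
| $E_7$ | $D_4$ | 57 | semisimple; unipotent $A_1$, $2A_1$, $(3A_1)''$ |
| $E_8$ | $D_4$ | 124 | in a root $SL_2$; unipotent $2A_1$, $3A_1$, $A_2$ |

Outside $E_6$, these elements are involutions or tame, except for $(3A_1)''$ with q odd. That class has connected centralizer in the adjoint group. So we may take g to be the image of $J_2(1)^{\oplus3}\in SL_6(q)$. Multiplication by diag(1,−1,1,−1,1,1) gives the sum of $J_2(1)$ and a diagonalizable involution. Apply Lemma 1(a) and a sign change.

In $E_6$, the two unipotent classes have connected centralizers and meet the subgroup $F_4(q)$ in root elements, which were just treated.

The semisimple classes are represented by $(3\omega_1^\vee)(a)$, with $a^3\ne1$. Distinct a give distinct classes, so rationality means $a^{q-\varepsilon}=1$. In a subsystem subgroup $A_2^3$ with three factors $SL_3^\varepsilon(q)$, this element is $(h(a^{\pm1}),1,h(a^{\pm1}))$. Semisimple centralizers are connected, so (2.2) finishes this case.

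From now on assume b ∉ Θ in types $F_4$ and $E_n$.

### 8.4 Types G₂, F₄, E₈ and E₇

We make x in (8.2) tame. Write y for the ℓ-part of $x_L$.

**Type $G_2$.** A semisimple element of order at least 4 has a proper Levi subgroup as centralizer. If Θ is empty, take K to be one node. By (2.4), the image of $x_L$ in $PGL_2(q)$ can have order q+1 ≥ 4.

Otherwise take K = Θ, a single node. Then B is alternating and $L_K^F\cong GL_2(q)$. For q odd, $x_L$ can be any invertible matrix of trace zero; choose order 4. For even q ≥ 8, choose $x_L$ central of order q−1.

**Type $F_4$.** Take K = {1,2,4} and apply Lemma 4 to the $A_2$ factor. The roots trivial on y are exactly those orthogonal to that factor. They form a Levi subsystem $\tilde A_2$, so x is tame.

**Type $E_8$.** First omit only node 4. The $A_4$ factor gives a nondegenerate bilinear form B in dimension 5. We claim it has a nondegenerate, non-alternating plane.

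Choose v with B(v,v) ≠ 0. If B is not alternating on {w : B(v,w) = 0}, adjoin a nonsingular vector from that space. Otherwise choose e, f in that space with B(e,v) = B(f,v) = 0 and B(e,f) = 1, and take ⟨v+e, f⟩.

We may therefore use K = {1,2,3,5,7,8}, with the form at node 5 non-alternating. Apply Lemma 4 to both $A_2$ factors. By (2.4), arrange that the semisimple part s of $x_L$, conjugated into T within $L_K$, has $\alpha_5(s)\ne\pm1$.

Complete the two $A_2$ factors to a subsystem $A_2^4$, with $\alpha_5$ in the third. Every other root has nonzero minuscule components in exactly three factors. Let $\lambda_i$ and $\mu_j$ be the eigenvalues of y in the first two factors. With suitable conventions, y takes the values $(\lambda_i\mu_j)^{\pm1}$ on roots supported on factors 1, 2, 3, and $(\lambda_i/\mu_j)^{\pm1}$ on roots supported on 1, 2, 4.

By the last assertion of Lemma 4, we can make the two sets of eigenvalues disjoint. The roots trivial on y then form a Levi subsystem $2A_2$ or $D_4+A_2$. In the second case $\alpha_5\in D_4$.

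A connected semisimple centralizer in $D_4$ is a Levi subgroup of type A unless it has type $D_4$ or $4A_1$. In those two cases all root values are ±1. Since $\alpha_5(s)\ne\pm1$, x is tame.

**Type $E_7$.** As 4 ∉ Θ, all components of Θ are single nodes. By (8.3), Θ is empty or equals {2,5,7}.

If q is even, the form on the $A_3$ factor of the parabolic omitting node 4 has a nondegenerate plane. So we can take K = {1,2,3,5,7}. Apply Lemma 4 to its $A_2$ factor. Then $C_{\mathbf G}(y)^\circ$ is a Levi subgroup of type $A_5$, and x is tame.

If q is odd and Θ = {2,5,7}, use the same K and y. The three binary forms are alternating, so $\alpha_j(s)=-1$ for j = 2, 5, 7. On the projective natural module of $A_5$, the eigenvalues of s form three pairs {c,−c}. Some eigenvalue therefore has odd multiplicity. A Levi subgroup of this $A_5$ contains the forbidden $3A_1$ only if all its block sizes are even. So x is tame. To ensure t ∈ G, choose S diagonal at node 2, and multiply t if necessary by $\omega_2^\vee(\nu)\notin G$, with ν a nonsquare.

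If q is odd and Θ is empty, take K = {1,2,3,5,6}. Repeat the $E_8$ calculation with $\alpha_2$ in place of $\alpha_5$. Inside $E_7$, the roots trivial on y form $A_2$ or $D_4$, contained in $E_6$. Thus x is tame. Multiplying t if necessary by $\omega_7^\vee(\nu)\in Z(L_K)^F\setminus G$ ensures t ∈ G.

In every case Lemma 9 shows that g = tx is a product of three involutions.

### 8.5 Types E₆ and ²E₆

The Levi subgroup omitting node 4 is
$$\{(A_0,A_1,A_2)\in GL_2\times GL_3\times GL_3:\ \det A_0=\det A_1=\det A_2\}.$$
Here τ acts by $(A_0,A_1,A_2)\mapsto(A_0^{-T},A_2^{-T},A_1^{-T})$. In the twisted case, rational points have $A_0=\bar A_0$ and $A_2=\bar A_1$. Write $l=\tau(B_0,B_1,B_2)$ in (8.1).

We first arrange $\Delta_3(g)=\Delta_5(g)\ne0$. These are the leading 2×2 minors of $B_1$ and $B_2$. After conjugation, it suffices to find v, w with
$$v^TB_1^{-1}w=v^TB_2^{-T}w\ne0,$$
where $w=\bar v$ in the twisted case. If $B_1$ and $B_2^T$ are not proportional, this is linear algebra in the split case and Lemma 5 in the twisted case. If $B_1=\gamma B_2^T$, then $\gamma^3=1$. Multiplying g by the rational central element $(1,\gamma,\gamma^{-1})$ makes the matrices equal, and the vectors again exist.

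Now apply (8.1) with K = {1,2,4,6}. We have
$$L_K=\{(A_0,A_1,A_2)\in GL_3\times GL_2\times GL_2:\ \det A_0=\det A_1\det A_2\},$$
with the same formulas for τ and F. The new element $l=\tau(B_0,B_1,B_2)$ has $\det B_1=\det B_2$, since these determinants are $\Delta_3(g)$ and $\Delta_5(g)$.

Take $t=\tau(S,Y,Y^T)$, with S symmetric, $\det S=(\det Y)^2$, and Y Hermitian in the twisted case. Then t is a rational involution, and $tg=x_Lu$ with
$$x_L=(x_0,x_1,x_2)=(S^{-1}B_0,\ Y^{-1}B_1,\ Y^{-T}B_2).$$

Exclude for the moment the split case with q = 2 and $\operatorname{rank}(B_1-B_2^T)=1$. Lemma 3 gives $x_1\sim x_2$, similar to a matrix over $\mathbb F_q$ and without eigenvalue 1. Lemma 4 then gives S of the required determinant, with ℓ dividing the order of $x_0$.

The ℓ-part of $x_L$ is trivial on just four roots of $Q_K$, those orthogonal to $\alpha_2$ and $\alpha_4$. They are 111221, 011221, 112211 and 112210. On these, the semisimple part of $x_L$ takes the eigenvalues of $x_1$ and $x_2$. Thus $x_L$ acts without fixed points on $Q_K$, and tg is rationally conjugate to $x_L$.

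Choose a symmetric S′ and a matrix Y′, Hermitian in the twisted case, both invertible, with
$$x_0^TS'=S'x_0,\qquad x_2^TY'=Y'x_1.$$
A Hermitian Y′ exists because $x_1$ is similar to a matrix over $\mathbb F_q$. Multiplying S′ by an element of the field $\mathbb F_q[x_0]$ arranges $\det S'=(\det Y')^2$. The involution $\tau(S',Y',Y'^T)$ then inverts $x_L$, as required.

In the excluded case, $B_1^{-1}B_2^T$ is a transposition in $SL_2(2)\cong S_3$. Choose Y so that $x_1$ has order 3. Then $x_2$ has order 2. By Lemma 4, choose $x_0$ of order 4. The semisimple part of tg is now conjugate to an element of order 3 in a root $SL_2(2)$, with centralizer $3\times SL_6(2)$. Hence tg is conjugate into $SL_2(2)\times SL_6(2)$, with unipotent second component. It is strongly real by Lemma 1(a).

This finishes the exceptional groups. The Theorem follows from the classification of finite simple groups and the results quoted in §1. ∎

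## References

- [BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).
- [CLT] K. Y. Chan, J.-H. Lu, S. K.-M. To, *On intersections of conjugacy classes and Bruhat cells*, Transform. Groups 15 (2010).
- [D] D. Ž. Djoković, *Product of two involutions*, Arch. Math. 18 (1967).
- [dSP] C. de Seguins Pazzis, *Products of involutions in the stable general linear group*, J. Algebra 530 (2019).
- [EG] E. W. Ellers, N. Gordeev, *On the conjectures of J. Thompson and O. Ore*, Trans. Amer. Math. Soc. 350 (1998).
- [G] R. Gow, *Products of two involutions in classical groups of characteristic 2*, J. Algebra 71 (1981).
- [GSV] Z. Gates, A. Singh, C. R. Vinroot, *Strongly real classes in finite unitary groups of odd characteristic*, J. Group Theory 17 (2014); arXiv:1303.6085.
- [HK] P. R. Halmos, S. Kakutani, *Products of symmetries*, Bull. Amer. Math. Soc. 64 (1958).
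- [KN] F. Knüppel, K. Nielsen, *SL(V) is 4-reflectional*, Geom. Dedicata 38 (1991).
- [KT] F. Knüppel, G. Thomsen, *Involutions and commutators in orthogonal groups*, J. Austral. Math. Soc. Ser. A 65 (1998).
- [L] A. Lev, *Products of cyclic similarity classes in the groups $GL_n(F)$*, Linear Algebra Appl. 202 (1994).
- [LS] M. W. Liebeck, G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, AMS, 2012.
- [M] A. J. Malcolm, *The involution width of finite simple groups*, J. Algebra 493 (2018); arXiv:1611.06900.
- [O] S. Yu. Orevkov, *Products of conjugacy classes in finite unitary groups $GU(3,q^2)$ and $SU(3,q^2)$*, arXiv:1004.0500.
- [PV] J. Parkinson, H. Van Maldeghem, *Opposition diagrams for automorphisms of large spherical buildings*, J. Combin. Theory Ser. A 162 (2019).
- [Sh] K. Shinoda, *The conjugacy classes of the finite Ree groups of type $(F_4)$*, J. Fac. Sci. Univ. Tokyo 22 (1975).
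- [So] A. R. Sourour, *A factorization theorem for matrices*, Linear Multilinear Algebra 19 (1986).
- [VG] E. P. Vdovin, A. A. Gal't, *Strong reality of finite simple groups*, Sib. Math. J. 51 (2010).
- [W] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963).
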